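\documentclass[onecolumn,floatfix,amsfonts,amssymb,notitlepage]{revtex4-1}
\usepackage{amsmath}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\emin}{\epsilon_{\min}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Exact dynamical exponents of free fermionic and parafermionic quantum chains
with uniform and random multispin couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The open $Z(N)$ quantum chains with $(p+1)$-multispin interactions of Alcaraz and Pimenta
have a free-particle spectrum for arbitrary couplings, and the dynamical exponent
$z=(p+1)/N$ when all couplings are equal. We determine rigorously the scaling of the mass
gap for all $p$ and $N$, when the couplings of successive cells of $p+1$ sites are drawn
independently from any distribution bounded away from zero and infinity. There are three
regimes. In two of them the gap obeys a power law and we obtain $z$ exactly. The result
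contains $z=(p+1)/N$ as a special case, and for $p\geq3$ it can depend on the order of the
sublattices. In the third regime the logarithm of the gap scales as the square root of the
size, and we find its limiting distribution. For a class of chains that includes
identically distributed couplings with $M\equiv1 \bmod (p+1)$ sites, this distribution is
an explicit series of determinants. At multicritical points it differs from the
Fisher--Young distribution of the random Ising chain. The derivation rests on a formula
that gives the $N$th power of the lowest quasienergy within a factor of $30$, for any size
and any positive couplings. We also prove the conjectured specific-heat exponent
$\alpha=\max\{0,1-(p+1)/N\}$ of the uniform chains, and find a logarithmic divergence at
$N=p+1$.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about quantum phase transitions, with or without quenched disorder,
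comes from chains with a free-particle spectrum. The standard example is the Ising chain in
a transverse field \cite{Pfeuty}. With random couplings it has an infinite-randomness
critical point \cite{Fisher}, at which the gap follows the distribution found by Fisher and
Young \cite{FY}. On both sides of this point there are Griffiths phases with a known,
continuously varying dynamical exponent \cite{IR}.

Baxter's $Z(N)$ chain \cite{Baxter,Fendley14} and Fendley's three-spin chain
\cite{Fendley19} have free spectra that do not come from a Jordan--Wigner transformation.
Alcaraz and Pimenta \cite{AP1,AP2} placed both in a family of $Z(N)$ chains with
$(p+1)$-multispin interactions. At the point where all couplings are equal they obtained,
by analytical and numerical arguments, the dynamical exponent $z=(p+1)/N$. They also
conjectured the specific-heat exponent $\alpha=\max\{0,1-(p+1)/N\}$, which was known for
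$p=1$ \cite{ABL}. The free spectrum has since been proved for every $N$ and for more
general commutation graphs \cite{ECF,MEWC}. It has been related to the quantized six-vertex
model \cite{IKTY}, and periodic chains have been treated in \cite{LLB,ZPC}.

Less is known about the low-energy behavior for nonuniform couplings. The closest works are
two papers by Alcaraz, Hoyos and Pimenta. In \cite{AHP21} they estimated the gap from the
last three coefficients of the characteristic polynomial, using Laguerre's bound. In
\cite{AHP23} they studied random chains with $N=2$, mainly for $p=2$, by rare-region
arguments, the strong-disorder renormalization group and numerical calculations. They found
Griffiths phases, a critical line with a nonuniversal $z$, and infinite-randomness
transitions with tunneling exponent $\psi=1/2$. They assigned the multicritical point to
the same universality class as the infinite-randomness transition lines.

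Here we solve the problem of the gap scaling for all $p$ and $N$, with proofs. We allow any
bounded distribution of the couplings in a cell, including correlated and nonrandom ones.
This establishes the three regimes of \cite{AHP23}, locates their boundaries, and gives $z$
exactly wherever it is finite. To our knowledge two of the consequences have not been
noticed before. The exponent $z$ at a finite-randomness critical point is a sum of
contributions that depends on the cyclic order of the sublattices. At infinite-randomness
points $\psi$ always equals $1/2$, but the distribution of the gap depends on how many
sublattices compete.

In Sec.~\ref{sec:model} we define the chains and state the classification. In
Sec.~\ref{sec:bound} we bound the gap from both sides for arbitrary couplings, and in
Sec.~\ref{sec:proof} we use this bound to prove the classification. The gap distribution is
given in Sec.~\ref{sec:law}, and the specific heat is treated in Sec.~\ref{sec:heat}.
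Section~\ref{sec:conc} contains our conclusions. Appendix~\ref{app:A} derives the series of
Sec.~\ref{sec:law}, and Appendix~\ref{app:B} works out examples with $p=3$.

\section{The quantum chains and their low-energy regimes}\label{sec:model}

The Hamiltonians are $\mathcal{H}=-\sum_{i=1}^M h_i$, with $\omega=e^{2\pi i/N}$ and
\begin{equation}
h_ih_j=\omega h_jh_i\quad(1\leq j-i\leq p),\qquad
[h_i,h_j]=0\quad(|i-j|>p),\qquad h_i^N=\lambda_i^N .
\end{equation}
We take $\lambda_i>0$, and write throughout
\begin{equation}
n=p+1,\qquad M=n(K-1)+s,\qquad 1\leq s\leq n .
\end{equation}
The eigenenergies have the form $-\sum_{k=1}^K\omega^{q_k}\epsilon_k$ with
$q_k\in\{0,\dots,N-1\}$, where
\begin{equation}\label{pol}
P_M(x)=\sum_{\ell=0}^K(-x)^\ell C^{(\ell)}=\prod_{k=1}^K(1-x\epsilon_k^N),\qquad
C^{(\ell)}=\sum_{\substack{1\leq i_1<\dots<i_\ell\leq M\\ i_{a+1}-i_a\geq n}}
\lambda_{i_1}^N\cdots\lambda_{i_\ell}^N .
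\end{equation}
This was proved in \cite{AP2} for $N=2,3$ and in \cite{MEWC} for all $N$. The coefficient
$C^{(\ell)}$ is the partition function of $\ell$ particles at mutual distances of at least
$n$. As in \cite{AP2}, the ground-state energy is $E_0=-\sum_k\epsilon_k$, and the real
part of the gap is
\begin{equation}
\Delta=[1-\cos(2\pi/N)]\,\emin,\qquad \emin=\min_k\epsilon_k .
\end{equation}

We say that the site $n(c-1)+j$, with $1\leq j\leq n$, belongs to the cell $c$ and has the
sublattice label $j$. In Secs.~\ref{sec:proof} and \ref{sec:law} the vectors
$(\lambda_{n(c-1)+1},\dots,\lambda_{nc})$, $c=1,2,\dots$, are independent and identically
distributed, with entries in a fixed compact subset of $(0,\infty)$. Nothing else is
assumed about the joint distribution of $(\lambda_1,\dots,\lambda_n)$. The disorder average
is denoted by $\langle\cdot\rangle$.

Let $\mu_j=\langle\ln\lambda_j\rangle$. The labels $d_1<\dots<d_m$ at which $\mu_j$ is
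largest will be called \emph{dominant}. They are \emph{locked} if
$\lambda_{d_1}=\dots=\lambda_{d_m}$ with probability one. This holds, for instance, if
$m=1$ or if the dominant couplings are not random. In the locked case we attach a number
$\zeta_j$ to each nondominant label. It is zero if $\lambda_j\leq\lambda_{d_1}$ with
probability one. Otherwise it is the unique finite positive solution of
\begin{equation}\label{zeta}
\big\langle(\lambda_j/\lambda_{d_1})^{1/\zeta_j}\big\rangle=1 .
\end{equation}
If the $n$ labels are placed on a circle, the dominant ones cut it into $m$ arcs, which may
be empty:
\begin{equation}
A_i=\{j:d_i<j<d_{i+1}\}\quad(i<m),\qquad A_m=\{j: j>d_m\ \text{or}\ j<d_1\}.
\end{equation}

Let $K\to\infty$ at fixed $s$, and let $g$ be the number of dominant labels that do not
exceed $s$. Suppose that $g\geq1$, which is always true when $M$ is a multiple of $n$. Our
main result is the following classification.

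\emph{(i) One dominant sublattice.} If $m=1$, then $-\ln\Delta/\ln M$ converges in
probability to
\begin{equation}\label{z1}
z=\max_{j\neq d_1}\zeta_j .
\end{equation}

\emph{(ii) Several locked dominant sublattices.} If $m\geq2$ and the dominant labels are
locked, then $-\ln\Delta/\ln M$ converges in probability to
\begin{equation}\label{z2}
z=\sum_{i=1}^m\max\Big\{\frac1N,\ \max_{j\in A_i}\zeta_j\Big\},
\end{equation}
where an empty arc contributes $1/N$.

\emph{(iii) Unlocked dominant sublattices.} In all other cases $-\ln\Delta/\sqrt K$
converges in distribution to
\begin{equation}\label{Xi}
\Xi=\max_{0\leq t\leq1}\big[\Lambda_m(0,t)+\Lambda_g(t,1)\big]-\Lambda_g(0,1),
\end{equation}
and $0<\Xi<\infty$ with probability one. Here $(B_1,\dots,B_m)$ is a centered Brownian
motion whose covariance at time one is that of
$(\ln\lambda_{d_1},\dots,\ln\lambda_{d_m})$, and
\begin{equation}\label{LPP}
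\Lambda_f(t,t')=\max_{t=t_0\leq t_1\leq\dots\leq t_f=t'}\ \sum_{i=1}^f
\big[B_i(t_i)-B_i(t_{i-1})\big].
\end{equation}

If $g=0$, the incomplete last cell produces an exponentially small quasienergy, as in the
ordered phase of the Ising chain. In that case
$-\ln\Delta/K\to\mu_{d_1}-\max_{j\leq s}\mu_j$.

For uniform couplings $m=n$ and all arcs are empty, so (\ref{z2}) gives $z=(p+1)/N$. For
nonrandom couplings of period $n$ it gives $z=m/N$, in agreement with \cite{Fendley19} for
$p=N=2$. Disorder on the nondominant sublattices leaves the value $m/N$ unchanged if and
only if $\langle(\lambda_j/\lambda_{d_1})^N\rangle\leq1$ for all of them. For $p=1$,
Eq.~(\ref{z1}) is the Griffiths exponent of \cite{IR}. For $p=N=m=2$, Eq.~(\ref{z2}) gives
$z=\frac12+\max\{\frac12,\zeta\}$ along the critical line studied in \cite{AHP23}.
Exponents of this last form are familiar from harmonic chains with broadly distributed
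parameters \cite{ABSO}; see also \cite{HLVV} for Ising chains with locally correlated
disorder.

\section{A two-sided bound for the mass gap}\label{sec:bound}

In this section the positive couplings are arbitrary. Put
$a_{c,j}=\lambda_{n(c-1)+j}^N$, with $a_{K,j}=0$ for $j>s$. A \emph{path} on a set of
consecutive cells is a nondecreasing sequence of labels $j_c$, one for each cell. Its
weight is $\prod_c a_{c,j_c}$. For $0\leq k\leq l\leq K$, let $Q(k,l)$ be the total weight
of the paths on the cells $k+1,\dots,l$. Thus $Q(k,l)>0$ and $Q(k,k)=1$. We set $Q(k,l)=0$
for $k>l$. For $1\leq l,k\leq K$ define
\begin{equation}\label{WY}
W_l=\frac{Q(0,l-1)\,Q(l,K)}{Q(0,K)},\qquad
Y(l,k)=1-\frac{Q(l,k-1)\,Q(0,K)}{Q(0,k-1)\,Q(l,K)} .
\end{equation}
Notice that $Y(l,k)=1$ for $k\leq l$. For an interval $I=\{l,\dots,k\}$ write $Y_I=Y(l,k)$
and $W_I=\sum_{c\in I}W_c$. We are going to show that
\begin{equation}\label{bound}
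\cB\leq\emin^{-N}\leq30\,\cB,\qquad \cB=\max_I\,Y_IW_I ,
\end{equation}
and also that
\begin{equation}\label{crude}
\max_lW_l\leq\emin^{-N}\leq\sum_lW_l .
\end{equation}
The form of (\ref{bound}) is suggested by Muckenhoupt's criterion for weighted Hardy
inequalities \cite{Muck}, which controls the gap of birth-and-death chains \cite{Miclo}.
The constant does not depend on $M$, $p$, $N$ or the couplings.

We first express the quasienergies as eigenvalues. In (\ref{pol}) a cell holds at most one
particle. Particles in adjacent cells are compatible exactly when their labels do not
decrease, and particles in more distant cells are always compatible. Summing over the empty
cells gives, for $r\geq1$,
\begin{equation}
C^{(K-r)}=\sum_{l_1<\dots<l_r}Q(0,l_1-1)\,Q(l_1,l_2-1)\cdots Q(l_r,K)=x^TV^{r-1}y ,
\end{equation}
where $x_k=Q(0,k-1)$, $y_l=Q(l,K)$ and $V(l,k)=Q(l,k-1)$. Also $C^{(K)}=Q(0,K)$. The matrix
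$V$ is strictly upper triangular, so the determinant formula for a rank-one perturbation
yields
\begin{equation}
\prod_{k=1}^K\Big(1-\frac{E}{\epsilon_k^N}\Big)=1-\frac{E\,x^T(1+EV)^{-1}y}{Q(0,K)}
=\det\Big[1-E\Big(\frac{yx^T}{Q(0,K)}-V\Big)\Big].
\end{equation}
After conjugation by $\mathrm{diag}(y_l)$, we find that the numbers $\epsilon_k^{-N}$ are
the eigenvalues of
\begin{equation}\label{Gamma}
\Gamma(l,k)=Y(l,k)\,W_k .
\end{equation}

Next we show that all minors of $Y$ are nonnegative. As a matrix, $Q=U_1U_2\cdots U_n$,
where $U_j(k,l)=a_{k+1,j}\cdots a_{l,j}$ for $k\leq l$ and $U_j(k,l)=0$ otherwise. Each
$U_j$ is a positive diagonal conjugate of the upper triangular matrix of ones, or a limit
of such matrices. Its minors are therefore nonnegative, and by the Cauchy--Binet formula so
are those of $Q$. Take the minor of $Q$ with rows $0<l_1<\dots<l_r$ and columns
$k_1-1<\dots<k_r-1<K$, and divide its entry $(l,c)$ by $Q(l,K)Q(0,c)/Q(0,K)$. This rescales
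rows and columns by positive factors, and it turns the first row and the last column into
ones. Subtracting the first row from the others, we see that the resulting determinant is
$\det[Y(l_a,k_b)]$.

Hence all minors of $\Gamma$ are nonnegative. Such a matrix has real nonnegative
eigenvalues \cite{Pinkus}, so all $\epsilon_k^N$ are positive, as is also known from the
theory of claw-free graphs \cite{CS}. The spectral radius of $\Gamma$ is $\emin^{-N}$. It
lies between the largest diagonal entry and the trace, which is (\ref{crude}). Moreover
$0\leq Y\leq1$, and the minor of $Y$ with rows $l,k+1$ and columns $k,k'$ gives
\begin{equation}\label{submult}
Y_{I\cup J}\leq Y_I\,Y_J\qquad\text{for } I=\{l,\dots,k\},\quad J=\{k+1,\dots,k'\}.
\end{equation}
In particular $Y_I$ does not increase when $I$ is enlarged.

It follows that every row sum of the principal submatrix of $\Gamma$ on $I$ is at least
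$Y_IW_I$. This proves the lower bound in (\ref{bound}).

For the upper bound, notice that $W_l\leq\cB$ for every $l$. We can thus cut
$\{1,\dots,K\}$ into consecutive blocks $I_1,I_2,\dots$ such that $W_{I_b}\leq5\cB$ for all
blocks, and $W_{I_b}\geq4\cB$ for all but the last. All blocks but the last then have
$Y_{I_b}\leq1/4$. By (\ref{submult}), $Y(l,k)\leq4^{1-d}$ if $l\in I_b$ and $k\in I_{b+d}$
with $d\geq2$. The positive vector with $v_k=2^b$ for $k\in I_b$ therefore satisfies
\begin{equation}
\frac{(\Gamma v)_l}{v_l}\leq5\cB\Big(\sum_{d\leq1}2^d+\sum_{d\geq2}4^{1-d}\,2^d\Big)=30\,\cB .
\end{equation}
This bounds the spectral radius and completes the proof of (\ref{bound}).

\section{Finite-size scaling of the mass gap}\label{sec:proof}

We now prove statements (i)--(iii). The notation $X\leq K^{a+o(1)}$ means that
$\Prob(X\leq K^{a+\delta})\to1$ for every $\delta>0$. Lower bounds and equalities are
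understood in the same way. Constants $C$ may depend on $p$, $N$, the distribution and the
moment being estimated, but not on $K$.

In the locked cases (i) and (ii) we replace $a_{c,j}$ by $b_{c,j}=a_{c,j}/a_{c,d_1}$. This
leaves $Y$ unchanged and multiplies $W_l$ by the factor $a_{l,d_1}$, which is bounded above
and below. Exponents are not affected, and we keep the symbols $Q$ and $W$. Dominant labels
now have weight one, so $Q(k,l)\geq1$ for $k\leq l$. For a nondominant label let
$b_j=(\lambda_j/\lambda_{d_1})^N$ and $\kappa_j=1/(N\zeta_j)\in(0,\infty]$. The function
$\langle b_j^u\rangle$ is strictly convex, with value one and negative slope at $u=0$. It
is therefore smaller than one for $0<u<\kappa_j$. We need two standard estimates.

\emph{Moments.} Let $J$ be a set of nondominant labels, let
$0<u<\min_{j\in J}\kappa_j$, and put $\theta=\max_{j\in J}\langle b_j^u\rangle<1$. Let $S$
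be a sum of monomials in the $b_{c,j}$ with $j\in J$, each having its factors in distinct
cells. Suppose there are at most $(h+1)^n$ monomials of degree $h$, and none of degree below
$R$. Then
\begin{equation}\label{moment}
\langle S^u\rangle\leq C\,\theta^{R/2}.
\end{equation}
Indeed, the $u$th moment of a monomial of degree $h$ is at most $\theta^h$. For $u\leq1$,
subadditivity gives $\langle S^u\rangle\leq\sum_{h\geq R}(h+1)^n\theta^h$. For $u>1$,
Minkowski's inequality gives
$\langle S^u\rangle^{1/u}\leq\sum_{h\geq R}(h+1)^n\theta^{h/u}$. In our applications the
counting hypothesis holds because a path is fixed by the number of times it uses each label.

\emph{Rare regions.} In a given stretch of $\ell$ cells, let $\Pi_j$ be the largest product
of the $b_{c,j}$ over consecutive cells, the empty product being allowed. Then
(cf.~\cite{KD})
\begin{equation}\label{rare}
\Pi_j\geq\ell^{\,N\zeta_j-o(1)} .
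\end{equation}
This is trivial if $\zeta_j=0$. Otherwise reweight the distribution of $b_j$ by
$b_j^{\kappa_j}$, so that $\ln b_j$ acquires a mean $\tilde\mu>0$. Fix $0<\delta<1$ and
consider the event that the sum of $\ln b_{c,j}$ over $h$ given cells lies between
$(1-\delta)h\tilde\mu$ and $(1+\delta)h\tilde\mu$. For large $h$ its reweighted probability
exceeds $1/2$. Its true probability is then at least
$\frac12e^{-\kappa_j(1+\delta)h\tilde\mu}$. For
$h=\lfloor(1-\delta)\ln\ell/(\kappa_j\tilde\mu)\rfloor$ this is at least
$\frac12\ell^{\,\delta^2-1}$. With probability tending to one, the event occurs in one of
$\lfloor\ell/h\rfloor$ disjoint segments. The product over that segment is at least a
constant times $\ell^{(1-\delta)^2/\kappa_j}$, which proves (\ref{rare}).

\subsection{One dominant sublattice}

Write $d=d_1$ and take $0<u<\min_{j\neq d}\kappa_j$. By (\ref{moment}),
$\langle Q(k,l)^u\rangle\leq C$ for all $k$ and $l$. Now $W_l\leq Q(0,l-1)Q(l,K)$, and the
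two factors are independent. Hence $\langle\max_lW_l^u\rangle\leq CK$. Markov's inequality
and the freedom in $u$ give $\max_lW_l\leq K^{Nz+o(1)}$, with $z$ as in (\ref{z1}).

We claim that long intervals contribute little to $\cB$. Let $I=\{l,\dots,k\}$ have at least
three cells, and let $c=\lfloor(l+k)/2\rfloor$. The product $Q(0,k-1)Q(l,K)$ is a sum over
pairs of paths. If both paths have the label $d$ in the cell $c$, we can exchange their
parts to the right of $c$. This maps such pairs injectively, and with the same weight, to
pairs counted by $Q(0,K)Q(l,k-1)$. Using $Q\geq1$ in (\ref{WY}), we obtain
\begin{equation}
Y_I\leq Q'(0,k-1)+Q'(l,K),
\end{equation}
where the primes restrict the sums to paths with $j_c\neq d$. Such a path avoids $d$ on one
whole side of $c$, so it has at least $|I|/2-1$ nondominant cells. By (\ref{moment}),
$\langle Y_I^u\rangle\leq C\theta^{|I|/4}$. There are at most $K^2$ intervals. Thus, for any
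$\delta>0$ and with probability tending to one, $Y_I\leq1/K$ whenever $|I|\geq K^\delta$. On
this event $\cB\leq K^\delta\max_lW_l$, and (\ref{bound}) gives
$\emin^{-N}\leq K^{Nz+o(1)}$.

For the opposite inequality, consider the segment that realizes $\Pi_j$ in the cells
$2,\dots,K-1$. If $j>d$, let $l$ be the cell just after it. Then $Q(0,l-1)\geq\Pi_j$, as we
see from the path with label $d$ followed by label $j$. If $j<d$, let $l$ be the cell just
before it, so that $Q(l,K)\geq\Pi_j$. In both cases $W_l\geq\Pi_j/Q(0,K)$. The denominator
has a bounded $u$th moment, so (\ref{rare}) and (\ref{crude}) give
$\emin^{-N}\geq K^{N\zeta_j-o(1)}$ for every $j\neq d$. This proves (\ref{z1}).

\subsection{Several locked dominant sublattices}

Define
\begin{equation}
\beta_i=\max\{1,\,N\max_{j\in A_i}\zeta_j\},\qquad \gamma_f=\beta_1+\dots+\beta_{f-1} .
\end{equation}
We must show that $\emin^{-N}=K^{\gamma_m+\beta_m+o(1)}$. Let $Q_{[j,j']}$ denote the sum
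over paths whose labels lie between $j$ and $j'$. Suppose that $j\leq d_1\leq j'$, and let
$f$ be the number of dominant labels not exceeding $j'$. We first show that, on $\ell$ cells
in which these labels are available,
\begin{equation}\label{growth}
Q_{[j,j']}(k,k+\ell)=\ell^{\,\gamma_f+o(1)} .
\end{equation}

The lower bound is trivial if $f=1$. Otherwise cut the cells into $f-1$ nearly equal pieces,
and use only labels between $d_i$ and $d_{i+1}$ in the $i$th piece. The sum over this piece
is at least its length, because the step from $d_i$ to $d_{i+1}$ can be made anywhere. It is
also at least the quantity in (\ref{rare}) for each label in $A_i$. The $i$th piece thus
contributes a factor $\ell^{\,\beta_i-o(1)}$ or more.

For the upper bound, note that a path is determined by its nondominant stretches. The
stretch with labels below $d_1$ is attached to the left end, and the stretch with labels
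above $d_f$ to the right end. For each $i<f$ there is a stretch with labels in $A_i$, which
starts at one of $\ell+1$ places. We record this place even if the stretch is empty. Summing
over the stretches separately gives
\begin{equation}\label{factor}
Q_{[j,j']}(k,k+\ell)\leq S_{\rm left}\,S_{\rm right}\,T_1\cdots T_{f-1}.
\end{equation}
By (\ref{moment}), $S_{\rm left}$ and $S_{\rm right}$ are bounded in probability. Each $T_i$
is a sum of $\ell+1$ variables that obey (\ref{moment}) with $J=A_i$ and $R=0$, or that
equal one if $A_i$ is empty. For $u<1/\beta_i\leq1$, subadditivity gives
$\langle T_i^u\rangle\leq C(\ell+1)$. Hence $T_i\leq\ell^{\,\beta_i+o(1)}$, and
(\ref{growth}) follows.

A path that reaches the cell $K$ uses only labels up to $s$, so
$Q(0,K)=K^{\gamma_g+o(1)}$. We now apply the decomposition (\ref{factor}) to both factors in
$\sum_lQ(0,l-1)Q(l,K)$, extending the sums in $T_i$, and those attached to the ends of the
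chain, to the whole chain. The only remaining dependence on $l$ is in
$T_m=\sum_lS'_lS''_l$. Here $S'_l$ sums the stretches with labels above $d_m$ that end at
the cell $l-1$, and $S''_l$ sums those with labels below $d_1$ that start at the cell $l+1$.
These two variables are independent and obey (\ref{moment}) with $J=A_m$. As before,
$T_m\leq K^{\beta_m+o(1)}$. Therefore
\begin{equation}
\emin^{-N}\leq\sum_lW_l\leq\frac{K^{\gamma_m+\beta_m+\gamma_g+o(1)}}{Q(0,K)}
=K^{\gamma_m+\beta_m+o(1)} .
\end{equation}

For the lower bound fix $0<\delta<1$, and take $I=\{k_0+1,\dots,k_1\}$ with
$k_0=\lfloor K/2\rfloor$ and $k_1=k_0+\lfloor K^{1-\delta}\rfloor$. Applying (\ref{growth})
to the four factors in (\ref{WY}), we find
\begin{equation}
1-Y_I=K^{(1-\delta)\gamma_m+\gamma_g-\gamma_m-\gamma_g+o(1)}=K^{-\delta\gamma_m+o(1)} .
\end{equation}
This tends to zero, because $m\geq2$ implies $\gamma_m\geq1$. By restricting the labels we
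also have
\begin{equation}
W_I\geq\frac{Q_{[1,d_m]}(0,k_0)\,Q_{[d_1,s]}(k_1,K)}{Q(0,K)}
\sum_{l\in I}Q_{[d_m,n]}(k_0,l-1)\,Q_{[1,d_1]}(l,k_1).
\end{equation}
The prefactor is $K^{\gamma_m+o(1)}$. The sum is at least $|I|$. As in the previous
subsection, it is also at least $\Pi_j$ for each $j\in A_m$, where $\Pi_j$ refers to the
interior cells of $I$. Hence $Y_IW_I\geq K^{\gamma_m+(1-\delta)\beta_m-o(1)}$. Since
$\delta$ is arbitrary, (\ref{bound}) completes the proof of (\ref{z2}).

\subsection{Unlocked dominant sublattices}

We return to the weights $a_{c,j}$. By (\ref{crude}),
\begin{equation}\label{logW}
-N\ln\emin=\max_l\ln W_l+O(\ln K).
\end{equation}
There are at most $(K+1)^n$ paths on any interval. Thus $\ln Q(k,l)$ equals the largest
logarithmic weight of a path, up to $O(\ln K)$.

Nondominant labels can be dropped with the same accuracy. Replace each such label $j$ by the
nearest dominant label $d$ below it, or by $d=d_1$ if there is none. The result is again an
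allowed path, because $d_1\leq s$. For each $j$, the loss is a sum of
$\ln(a_{c,j}/a_{c,d})$ over consecutive cells. These terms are bounded and have negative
mean, so $\langle(a_{c,j}/a_{c,d})^u\rangle\leq1$ for some $u>0$. The probability that any
such sum exceeds $x$ is then at most $K^2e^{-ux}$. With probability tending to one, the loss
is $O(\ln K)$ for all paths simultaneously.

What remains is a functional of the $m$ random walks with steps
$\ln a_{c,d_i}-N\mu_{d_1}$, since this centering changes $\ln W_l$ only by a constant. Up to
a bounded error it is the functional (\ref{Xi}) of the interpolated walks. It is homogeneous
of degree one and Lipschitz in the uniform norm. Donsker's invariance principle now gives
the convergence of $-\ln\emin/\sqrt K$ to $\Xi$, and $\Xi$ is finite.

To see that $\Xi>0$, let $k<l\leq k'<K$. The $2\times2$ minors of $Q$ give
$Q(0,k')Q(l,K)\geq Q(0,K)Q(l,k')$ and $Q(0,l-1)Q(k,k')\geq Q(0,k')Q(k,l-1)$. Their product
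reads $W_l\geq Q(k,l-1)Q(l,k')/Q(k,k')$. Passing to the limit and using continuity, we get
for all $0\leq t'\leq t\leq t''\leq1$
\begin{equation}
\Xi\geq\Lambda_m(t',t)+\Lambda_m(t,t'')-\Lambda_m(t',t'')\geq0 .
\end{equation}
The last inequality follows by cutting a maximizer of (\ref{LPP}) at the time $t$. If
$\Xi=0$, then $\Lambda_m$ is additive over intervals. On each interval $\Lambda_m$ is at
least the increment $\delta B_i$ of any component. For every partition of $[0,1]$ we would
then have
\begin{equation}
\Lambda_m(0,1)\geq\sum\max\{\delta B_i,\delta B_j\}
=\tfrac12[B_i(1)+B_j(1)]+\tfrac12\sum|\delta(B_i-B_j)| .
\end{equation}
Since the labels are not locked, some $B_i-B_j$ is a Brownian motion with positive variance.
It has infinite variation with probability one. Hence $\Prob(\Xi=0)=0$, and (iii) is proved.

Finally let $g=0$, with the labels locked or not. The law of large numbers gives, uniformly
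in $l$, $\ln Q(0,l-1)=Nl\mu_{d_1}+o(K)$ and $\ln Q(l,K)=N(K-l)\max_{j\leq s}\mu_j+o(K)$.
Inserting these in (\ref{logW}) gives the exponential rate stated in Sec.~\ref{sec:model}.

\section{The gap distribution at the infinite-randomness points}\label{sec:law}

Suppose that the $m\geq2$ variables $\ln\lambda_{d_i}$ are uncorrelated with a common
variance $\sigma^2>0$, and take sizes with $g=1$. The main example has all couplings
independent and identically distributed, so that $m=p+1$, and $M\equiv1\bmod(p+1)$. For
$p=1$ and $N=2$ this is the usual open Ising chain. By (\ref{Xi}),
$-\ln\Delta/(\sigma\sqrt K)$ converges in distribution to
\begin{equation}\label{Xim}
\Xi_m=\max_{0\leq t\leq1}\,[X_m(t)-X_1(t)],\qquad X_i(t)=\Lambda_i(0,t),
\end{equation}
where the $B_i$ are now independent standard Brownian motions.

Let $\Phi_t^{(0)}$ be the centered Gaussian density of variance $t$. For $k>0$, let
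$\Phi_t^{(k)}$ be its $k$-fold integral from $-\infty$, and $\Phi_t^{(-k)}$ its $k$th
derivative. In Appendix~\ref{app:A} we show that, for $L>0$,
\begin{equation}\label{law}
\Prob(\Xi_m<L)=\sum_{\substack{r\in\mathbb{Z}^m\\ r_1+\dots+r_m=0}}\int_{-\infty}^\infty dy\,
\det\big[f_i(y),\,f_i(y+L),\,\partial_yf_i(y+L),\dots,\partial_y^{m-2}f_i(y+L)\big]_{i=1}^m ,
\end{equation}
where the bracket displays the $i$th row, and
\begin{equation}
f_i(y)=\Phi_1^{(i-1+(m-1)r_i)}(y-r_iL).
\end{equation}
This distribution depends only on $m$. It is the same for all $N$ and for all shapes of the
disorder.

For $m=2$, integration by parts reduces the term $(r,-r)$ to $(-1)^r$ times the probability
that a centered Gaussian of variance $2$ lies between $(2r-1)L$ and $(2r+1)L$. Poisson
summation then gives
\begin{equation}
\Prob(\Xi_2<L)=\frac4\pi\sum_{k\geq0}\frac{(-1)^k}{2k+1}\,e^{-(2k+1)^2\pi^2/(4L^2)},
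\end{equation}
which is the distribution of Fisher and Young \cite{FY}.

No two of the distributions (\ref{law}) are related by a change of scale. Indeed, $\Xi_m$ is
the maximum of the centered Gaussian variables
$\sum_{i=2}^m[(B_i-B_1)(t_i)-(B_i-B_1)(t_{i-1})]$ over $0\leq t_1\leq\dots\leq t_m\leq1$.
Their variances are $2(t_m-t_1)$, with maximum $2$. The Borell--TIS inequality \cite{AT}
gives $\Prob(\Xi_m>\langle\Xi_m\rangle+x)\leq e^{-x^2/4}$ for $x>0$. A single variable of
variance $2$ gives a matching lower bound. Hence
\begin{equation}
\lim_{L\to\infty}L^{-2}\ln\Prob(\Xi_m>L)=-\tfrac14\qquad\text{for every } m\geq2,
\end{equation}
and a scale factor relating two of the distributions would have to be one. However,
$\Xi_{m+1}\geq\max\{\Xi_m,B_{m+1}(1)-B_1(1)\}$, and $B_{m+1}$ is independent of
$B_1,\dots,B_m$. Thus $\langle\Xi_{m+1}\rangle>\langle\Xi_m\rangle$, and the distributions
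are distinct.

For the three-spin chain with independent couplings whose logarithms have equal variances,
and for sizes with $g=1$, the transition lines are described by $\Xi_2$ and the
multicritical point by $\Xi_3$. They share the exponent $\psi=1/2$ found in \cite{AHP23},
but their universal scaling functions differ.

\section{The specific heat of the uniform chains}\label{sec:heat}

We use the setting of \cite{AP2}. The size is $M=nK$, the couplings with label $n$ are equal
to $\lambda$, and all the others are equal to one. The specific heat is
$\mathcal{C}_M=-M^{-1}\partial_\lambda^2E_0$ at $\lambda=1$, and $\alpha$ is its growth
exponent in $M$. We show that
\begin{equation}\label{heat}
\mathcal{C}_M\asymp
\begin{cases}
1, & N<p+1,\\
\ln M, & N=p+1,\\
M^{1-(p+1)/N}, & N>p+1 .
\end{cases}
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between positive constants that
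depend only on $p$ and $N$.

With $c_N=\sin(\pi/N)/(\pi N)$ we have
$\epsilon=c_N\int_0^\infty\ln(1+t\epsilon^N)\,t^{-1-1/N}dt$, and therefore
\begin{equation}\label{E0}
-E_0=c_N\int_0^\infty\ln P_M(-t)\,\frac{dt}{t^{1+1/N}},\qquad
P_M(-t)=\sum t^\ell\lambda^{N\nu}.
\end{equation}
The last sum runs over the particle configurations of (\ref{pol}), with $\ell$ particles in
total and $\nu$ particles of label $n$. At $\lambda=1$ we have
$(1+t)^K\leq P_M(-t)\leq(1+t)^M$, so $K\leq|E_0|\leq M$.

Put $r=K+1-\ell$. The shift $i_a\mapsto i_a-n(a-1)$ preserves labels. It identifies the
configurations of $\ell$ particles with the multisets of size $\ell$ on $nr$ sites, of which
$r$ have the label $n$. At $\lambda=1$ and fixed $\ell$, the number $\nu$ is thus
beta-binomial with parameters $(\ell;r,pr)$. Its mean is $\ell/n$ and its variance is
\begin{equation}\label{var}
v_\ell=\frac{p}{n^2}\,\frac{\ell\,(nr+\ell)}{nr+1}\asymp\frac{K\ell}{r}.
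\end{equation}
Substitute $t\to t\lambda^{-N/n}$ in (\ref{E0}). This produces a prefactor $\lambda^{1/n}$
and replaces $\nu$ by $\nu-\ell/n$, which has mean zero. Differentiating twice, we obtain
the exact expression
\begin{equation}\label{Cexact}
M\mathcal{C}_M=-\frac{p}{n^2}|E_0|+N^2c_N\int_0^\infty\langle v_\ell\rangle_t\,
\frac{dt}{t^{1+1/N}},
\end{equation}
where $\langle\cdot\rangle_t$ is the average with weights
$w_\ell=t^\ell\binom{nr+\ell-1}{\ell}$, $0\leq\ell\leq K$. We may differentiate under the
integral because the derivatives of the logarithm are bounded in $t$, and are $O(t)$ as
$t\to0$.

Now $v_\ell\geq p\ell/n^2$, and integration by parts in (\ref{E0}) gives
$c_N\int_0^\infty\langle\ell\rangle_t\,t^{-1-1/N}dt=|E_0|/N$. Hence
$M\mathcal{C}_M\geq(N-1)p|E_0|/n^2$, and $\mathcal{C}_M$ is bounded below by a positive
constant.

It remains to estimate $\langle\ell/r\rangle_t$. For $1\leq\ell\leq K$,
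\begin{equation}
\frac{w_{\ell-1}}{w_\ell}=\frac{\ell}{t}\,
\frac{(K+pr+1)\cdots(K+pr+p)}{nr\,(nr+1)\cdots(nr+p)}\asymp\frac{\ell K^p}{t\,r^n}.
\end{equation}
With $w_{-1}=w_{K+1}=0$, both averages $\langle w_{\ell\pm1}/w_\ell\rangle_t$ are at most
one. Consequently
\begin{equation}\label{two}
\langle\ell K^p/r^n\rangle_t\leq Ct,\qquad \langle(r-1)^n\rangle_t\leq CK^n/t .
\end{equation}
For $\ell\geq1$ we have $\ell,r\leq K$, so the first inequality bounds both
$\langle\ell/r\rangle_t$ and $\langle(\ell/r)^n\rangle_t$ by $Ct$. With Jensen's inequality
and $\ell/r\leq K$, this gives
\begin{equation}
\langle\ell/r\rangle_t\leq C\min\{t,\,t^{1/n},\,K\}.
\end{equation}
The second inequality in (\ref{two}) gives $\langle r\rangle_t\leq CKt^{-1/n}$ for
$t\leq K^n$. Also $\langle\ell/r\rangle_t\geq(K+1)/\langle r\rangle_t-1$ by Jensen's
inequality. Hence $\langle\ell/r\rangle_t\asymp t^{1/n}$ for $t_0\leq t\leq K^n$, with $t_0$
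independent of $K$.

The integral in (\ref{Cexact}), divided by $M$, therefore receives a contribution of order
$\int_{t_0}^{K^n}t^{1/n-1/N-1}dt$ from this range. The ranges $t<t_0$ and $t>K^n$ give
nonnegative contributions that are $O(1)$ and $O(K^{1-n/N})$, respectively. This proves
(\ref{heat}), and with it the conjecture $\alpha=\max\{0,1-(p+1)/N\}$. The logarithm at
$N=p+1$ is consistent with the small nonzero estimates $0.051$ and $0.092$ reported in
\cite{AP2} for $(p,N)=(2,3)$ and $(3,4)$.

\section{Conclusions}\label{sec:conc}

We have shown that the lowest quasienergy of any open multispin $Z(N)$ chain with positive
couplings is fixed, up to an absolute factor, by the maximum over intervals in
(\ref{bound}). For independent and identically distributed cells this gives a complete
classification of the gap scaling. A single dominant sublattice leads to the Griffiths
exponent (\ref{z1}), which does not depend on $N$. Several locked dominant sublattices lead
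to the sum (\ref{z2}), of which $z=(p+1)/N$ is the simplest case. Any relative fluctuation
of the dominant couplings leads to activated scaling with $\psi=1/2$, and to the
distributions (\ref{Xi}) and (\ref{law}). For the uniform chains we have also found the
exact order of growth of the specific heat.

Several questions remain. We have not determined the subleading factors that multiply the
power laws in the random chains. We have evaluated the distribution of (\ref{Xi}) explicitly
only for $g=1$ and uncorrelated components of equal variance. The bound (\ref{bound})
applies equally to unbounded and to aperiodic couplings, which we have not analyzed. It
would also be interesting to know whether correlation functions and entanglement entropies
distinguish the infinite-randomness points with different $m$, as the gap does.

\appendix

\section{Derivation of the series for the gap distribution}\label{app:A}

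The processes in (\ref{Xim}) are Brownian motions with one-sided reflection. That is,
$X_1=B_1$, and for $i\geq2$ the difference $X_i-B_i$ is continuous, nondecreasing, and grows
only when $X_i=X_{i-1}$. We use the following result of Warren (Sec.~4 of \cite{Warren}).
Started from $x_1\leq\dots\leq x_m$, this Markov process has the transition density
$\det[\Phi_t^{(i-j)}(y_j-x_i)]$. If $\varphi$ is continuous with compact support in
$y_1<\dots<y_m$, its integral against this density tends to $\varphi(x)$ as $t\to0$,
uniformly in $x$.

Let $D=\{x:x_1\leq\dots\leq x_m\leq x_1+L\}$, and let $\tau$ be the first time at which
$X_m-X_1=L$. We need $\Prob(\tau>1)$ for $X(0)=0$. Define, for $x,y\in D$ and $0<t\leq1$,
\begin{equation}\label{killed}
q_t(x,y)=\sum_{r_1+\dots+r_m=0}
\det\Big[\Phi_t^{(i-j+(m-1)r_i)}(y_j-x_i-r_iL)\Big]_{i,j=1}^m .
\end{equation}
Sums of determinants with shifted orders are known for the exclusion process on a ring
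\cite{Priezzhev}. Here the shift $m-1$ is chosen to make one face of $D$ absorbing. We show
that $q_1(0,y)$ is the density of $X(1)$ on the event $\tau>1$.

\emph{Convergence.} With $w=\eta+iv$,
\begin{equation}
\Phi_t^{(k)}(y)=\frac1{2\pi}\int_{-\infty}^\infty w^{-k}e^{tw^2/2+wy}\,dv .
\end{equation}
This holds for $\eta>0$, and for all real $\eta$ if $k\leq0$. If $\eta\geq1$ or $k\leq0$,
Minkowski's inequality for the Gaussian integral gives
\begin{equation}\label{Phibound}
|\Phi_t^{(k)}(y)|\leq t^{-1/2}\big(1+|\eta|+\sqrt{|k|/t}\big)^{|k|}\,e^{t\eta^2/2+\eta y}.
\end{equation}
Take $r\neq0$. Let $r_a\leq-1$ and $r_b\geq1$ be its smallest and largest entries, and put
$R=r_b-r_a\geq2$. All orders in the row $a$ are nonpositive, and all orders in the
determinant are $O(R)$. In one term of the expanded determinant, let $e_i$ be the argument
of the factor from the row $i$. If $y_m-y_1\leq L-\delta$ with $0\leq\delta\leq L$, then
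\begin{equation}
e_b-e_a\leq-(R-2)L-\delta,\qquad e_i-e_a\leq2L\quad\text{for all } i .
\end{equation}
Apply (\ref{Phibound}) with $\eta_b=\sqrt{R/t}$, with $\eta_i=1$ for $i\neq a,b$, and with
$\eta_a=-\eta_b-(m-2)-\mathrm{sgn}\,e_a$. The absolute value of the term is then at most
\begin{equation}\label{termbound}
\exp\Big\{CR\ln(R/t)-[(R-2)L+\delta]\sqrt{R/t}-|e_a|\Big\},
\end{equation}
where $C$ depends only on $m$ and $L$. At most $(2R+1)^m$ vectors $r$ have a given $R$.

Taking $\delta=0$, we see that (\ref{killed}) converges absolutely and can be integrated
term by term over $y\in D$. Derivatives in $t$ and $x$ only lower the orders by bounded
amounts, and the same estimate holds for $x$ near $D$ if $2L$ is slightly enlarged. So the
series can also be differentiated term by term. For fixed $\delta>0$, the bound
(\ref{termbound}) shows that the sum over $r\neq0$ is bounded and tends to zero uniformly as
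$t\to0$.

\emph{Boundary conditions.} Every term of (\ref{killed}) satisfies
$\partial_tq=\frac12\sum_i\partial_{x_i}^2q$. On the face $x_i=x_{i-1}$, the
$x_i$-derivative of the row $i$ is minus the row $i-1$, with $r_{i-1}$ replaced by $r_i$.
The differentiated determinant is thus odd under $r_{i-1}\leftrightarrow r_i$, and
$\partial_{x_i}q_t=0$ on this face. On the face $x_m=x_1+L$, the involution
$(r_1,r_m)\mapsto(r_m+1,r_1-1)$ preserves $\sum_ir_i$ and exchanges the first and last rows.
Hence $q_t=0$ on this face.

\emph{Identification.} Let $\varphi$ be continuous with compact support in the interior of
$D$, and put $F(t,x)=\int_Dq_t(x,y)\varphi(y)\,dy$. By Warren's result for the term $r=0$
and by (\ref{termbound}) for the others, $F$ is bounded and $F(t,\cdot)\to\varphi$ uniformly
on $D$ as $t\to0$. Apply It\^o's formula to $F(1-t,X(t))$, stopped at
$\min\{\tau,1-\varepsilon\}$. The reflection terms vanish by the first boundary condition,
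so this process is a bounded martingale. By the second boundary condition,
\begin{equation}
F(1,0)=\big\langle F(\varepsilon,X(1-\varepsilon))\,\mathbf{1}_{\tau>1-\varepsilon}\big\rangle
\ \longrightarrow\ \big\langle\varphi(X(1))\,\mathbf{1}_{\tau>1}\big\rangle
\qquad(\varepsilon\to0).
\end{equation}
Since $X(1)$ has a density, it lies on the boundary of $D$ with probability zero. We
conclude that $\Prob(\Xi_m<L)=\int_Dq_1(0,y)\,dy$.

\emph{Integration.} At $x=0$ and $t=1$, the $j$th column in (\ref{killed}) has the entries
$\partial^{j-1}f_i(y_j)$. Integrate over $y_m$ from $y_{m-1}$ to $y_1+L$. The lower limit
reproduces the preceding column and drops out, leaving $\partial^{m-2}f_i(y_1+L)$. Repeating
this for $y_{m-1},\dots,y_2$ and writing $y=y_1$ gives (\ref{law}).

\section{Examples with parameter $p=3$}\label{app:B}

We first check (\ref{Gamma}) for $M=5$, where $K=2$ and $s=1$. Let
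$A=\lambda_1^N+\dots+\lambda_4^N$. Then $Q(0,1)=A$, $Q(1,2)=\lambda_5^N$ and
$Q(0,2)=\lambda_1^N\lambda_5^N$, so that
\begin{equation}
W_1=\frac1{\lambda_1^N},\qquad W_2=\frac{A}{\lambda_1^N\lambda_5^N},\qquad
\Gamma=\begin{pmatrix}W_1&(1-\lambda_1^N/A)\,W_2\\ W_1&W_2\end{pmatrix}.
\end{equation}
The trace is $(A+\lambda_5^N)/(\lambda_1^N\lambda_5^N)$ and the determinant is
$1/(\lambda_1^N\lambda_5^N)$. The eigenvalues are therefore the roots of
$P_5(x)=1-(A+\lambda_5^N)x+\lambda_1^N\lambda_5^Nx^2$, as they should be.

Next consider long chains. Let each symbol $\xi$ stand for an independent coupling, equal to
$4$ with probability $1/3$ and to $1/4$ with probability $2/3$. Then
$\langle\ln\xi\rangle<0$ and $\langle\xi^{1/2}\rangle=1$, so $\zeta=2$ relative to a
dominant coupling equal to one. For $M=4K$, Eqs.~(\ref{z1}) and (\ref{z2}) give
\begin{equation}
\begin{array}{c|ccccc}
\text{cell}&(1,1,1,1)&(1,1,1,\xi)&(1,1,\xi,\xi)&(1,\xi,1,\xi)&(1,\xi,\xi,\xi)\\ \hline
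z&4/N&2+2/N&2+1/N&4&2
\end{array}
\end{equation}
The third and fourth chains contain the same couplings in different orders, and their
exponents differ. The cell $(\xi,\xi,\xi,\xi)$ belongs to case (iii). For $M=4K-3$ its gap
follows (\ref{law}) with $m=4$ and $\sigma^2=\frac89(\ln4)^2$.

\end{document}
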